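# Bloch's Law as a Sharp Bound for Ferromagnets with a Magnetization Deficit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We examine the low-temperature magnetization of three-dimensional ferromagnets whose moment, like that of many Ga$_{1-x}$Mn$_x$As epilayers, lies well below saturation. For every spin-isotropic, finite-range lattice Hamiltonian of local moments and carriers with a nonzero ground-state moment, we prove that the thermal loss of magnetization which a fixed weak field restores is asymptotically at least Bloch's value, $\zeta(3/2)(k_BT/4\pi D)^{3/2}$. Here $D$ is the variational spin stiffness of the exact ground state. Random dilution, frustration and non-collinear order are allowed, and the constant is optimal for any size of deficit. For hole-mediated exchange this gives an inequality connecting the fitted exchange energy, the moment per Mn ion and the hole density.

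---

Ga$_{1-x}$Mn$_x$As is the standard test case for theories of carrier-mediated ferromagnetism [1]. In a series of annealed epilayers, Potashnik *et al.* [2] found that the Curie temperature, the conductivity and the exchange energy level off above $x\sim0.05$, while the moment per Mn ion falls to about half of its full value. They obtained the exchange energy by fitting $M(T)$ to the $T^{3/2}$ law of a saturated Heisenberg ferromagnet on a cubic lattice. Interstitial Mn was later identified as a source of both the deficit and the limit on $T_c$ [3], and optimized films now reach 188 K [4]. The stiffness has been calculated within several approximations [5]. These calculations assume small oscillations about aligned Mn spins, so they do not establish what a $T^{3/2}$ fit measures when the ground state is far from saturated.

The rigorous results on Bloch's law have a similar restriction. Roepstorff bounded the magnetization of the Heisenberg ferromagnet from above [6], and Correggi, Giuliani and Seiringer proved the spin-wave formula for its free energy [7]. A recent preprint proves Bloch's law for the spontaneous magnetization with translation-invariant, non-negative, finite-range couplings [8]. In all of this work the ground state is the fully polarized product state. With a deficit, the ground state is in general unknown and already has a finite density of reversed spins, against which a change of order $T^{3/2}$ must be resolved.

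We show that one half of Bloch's law, with its exact coefficient, holds without any assumption on the structure of the ground state. The method is to remove the thermal magnons by a dissipative process which costs almost no free energy, and to count the moment gained.

We consider a Bravais lattice of $V=L^3$ cells with periodic boundary conditions, and set the cell volume, $k_B$ and $g\mu_B$ equal to one. Each cell $r$ has a label, drawn independently from a fixed distribution on a finite set. The label specifies the contents of the cell, which are finitely many local spins and spin-1/2 fermion orbitals with total spin $\mathbf S_r$. The Hamiltonian is $\mathcal H=\sum_r\mathcal H_r$ and includes a chemical potential $\mu$. Each $\mathcal H_r$ acts on the cells within a fixed distance of $r$, and is determined by their labels through a rule independent of $r$. It conserves the fermion number and commutes with the total spin. The signs and strengths of the couplings are arbitrary. Disordered $p$-$d$ and Hubbard models, ferrimagnets and frustrated Heisenberg magnets are all included.

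In a field $h$ we put $K=\mathcal H-h\sum_rS_r^z$. Brackets denote the combined quantum and disorder average. The free energy per cell in the thermodynamic limit, $f(T,h)$, is concave in $h$ and differs from $f(0,h)$ by $O(T)$. The magnetization $m(T,h)$ is minus its right derivative in $h$, so $m(T,0)$ is the spontaneous magnetization. We assume only that $m_0=m(0,0)>0$.

To define the stiffness, let $\omega$ be a ground state obtained as a limit of finite-volume Gibbs states with $T,h\to0$, $L\to\infty$, chemical potential tending to $\mu$, and magnetization tending to $m_0$. Let $\mathbf u_0$ be a vector of local operators, even in the fermions, which lower $S^z$ by one and may depend on nearby labels. Denote its translates by $\mathbf u_r$, and set

$$X_r(q)=S_r^-+q\cdot\mathbf u_r,\qquad F(q)=\sum_r e^{iq\cdot r}\big\langle[X_0(q)^\dagger,[\mathcal H,X_r(q)]]\big\rangle . \tag{1}$$

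The sum has finitely many nonzero terms. Spin conservation gives $F(0)=0$, and $F\ge0$ in a ground state. In the state $\omega$ we therefore have $F(q)+F(-q)=4\,q\cdot\rho q+O(q^4)$ with a positive semidefinite matrix $\rho$. We define

$$D(\omega,\mathbf u)=\frac{(\det\rho)^{1/3}}{m_0},\qquad D=\sup_\omega\,\inf_{\mathbf u}D(\omega,\mathbf u). \tag{2}$$

This is the variational form of the stiffness familiar from itinerant and diluted magnets [9]. The choice $\mathbf u=0$ gives the sum-rule value for a rigid twist, and $\mathbf u$ lets the spins and carriers relax.

Our main result is that *for every such Hamiltonian, every fixed field $h_1>0$ and every $b\ge0$,*

$$\liminf_{T\to0}\ \frac{m(T,h_1)-m(T,bT)}{T^{3/2}}\ \ge\ \frac{\mathrm{Li}_{3/2}(e^{-b})}{(4\pi D)^{3/2}} . \tag{3}$$

Here $\mathrm{Li}_{3/2}(z)=\sum_{n\ge1}z^n/n^{3/2}$, and the right side is infinite if $D=0$. For $b=0$ the bound concerns the spontaneous magnetization and the numerator is $\zeta(3/2)$. We show afterwards that $m(T,h_1)$ can be replaced by $m_0$ under two further assumptions.

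We prove (3) by studying a *low-temperature sequence*. This is a sequence of finite-volume Gibbs states, converging to some $\omega$ as above, for which $h/T\to b$, $L\ge1/T$, and $L$ is a multiple of $\ell=\lfloor T^{-2/5}\rfloor$. We tile the lattice with blocks $B$ of $v=\ell^3$ cells and total spin $\mathbf S_B$. The block size is chosen so that

$$\ell\sqrt T\to0,\qquad \ell^{-4}=o(T^{3/2}),\qquad T\ell^3=o(\ell^2). \tag{4}$$

Fix $\mathbf u$ and numbers

$$0<\alpha<\alpha'<\frac{\mathrm{Li}_{3/2}(e^{-b})}{[4\pi D(\omega,\mathbf u)]^{3/2}}.$$

We will establish the following cooling property. *For small $T$ there is a state with the same fermion number as the Gibbs state whose magnetization is larger by some $\Delta\ge\alpha T^{3/2}$, while its values of $\langle K\rangle/V$ and of the free energy per cell are larger by at most $o(\Delta)$.*

Below, $C$ and $c$ denote positive constants independent of $T$ and $L$. A *surface term* means a sum of even operators of bounded diameter, in or near $B$, whose norms add up to $O(1)$ near any one cell and to $O(\ell^2)$ in total. The commutator of a surface term with $K$, with a component of any block spin, or with another surface term is again a surface term. Any $\mathcal H_r$ lying wholly inside or outside $B$ commutes with $\mathbf S_B$. By (4), both $hS_B^z$ and $[K,S_B^+]$ are therefore surface terms.

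We first show that the transverse spin of a block contains at least the Bloch number of magnons. The starting point is Roepstorff's inequality [6], which we rederive for the relaxed operators in (1). Put

$$\Sigma=V^{-1/2}\sum_re^{-iq\cdot r}S_r^+,\qquad X=V^{-1/2}\sum_re^{iq\cdot r}X_r(q),\qquad G(q)=\langle\Sigma^\dagger\Sigma\rangle .$$

Then $\langle\Sigma\Sigma^\dagger\rangle=G+2m$, where $m\to m_0$ is the finite-volume magnetization. Let $E_i$ and $p_i$ be the levels of $K$ and their Gibbs weights. With the disorder average included in the sums,

$$\kappa=\langle[\Sigma,X]\rangle=\sum_{ij}(p_i-p_j)\Sigma_{ij}X_{ji},$$

$$\Phi(q)=\langle[X^\dagger,[K,X]]\rangle=\sum_{ij}(p_i-p_j)(E_j-E_i)|X_{ji}|^2 .$$

The logarithmic mean $\Lambda(y,z)=(y-z)/\ln(y/z)$ is concave and homogeneous, and $p_i-p_j=\Lambda(p_i,p_j)(E_j-E_i)/T$. The Schwarz and Jensen inequalities give

$$|\kappa|^2\le\frac{\Phi}{T}\sum_{ij}\Lambda(p_i,p_j)|\Sigma_{ij}|^2\le\frac{\Phi}{T}\,\Lambda(G+2m,G).$$

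Solving for $G$, we find

$$G(q)\ge\frac{2m}{e^{w(q)/T}-1},\qquad w(q)=\frac{2m\,\Phi(q)}{|\kappa|^2}. \tag{5}$$

Now $\kappa=2m+O(q)$ and $\Phi(q)=F(q)+h[2m+O(q)]$, with $F$ evaluated in the Gibbs state. The coefficients of $F$ are expectations of finitely many fixed local operators, so they converge to their values in $\omega$. For $q=k\sqrt T$ and any fixed $R$ we thus have, uniformly in $|k|\le R$,

$$\tfrac12[w(q)+w(-q)]\le T\,[\,b+k\cdot\rho k/m_0+o(1)\,]. \tag{6}$$

The Bose function is convex and decreasing, so (6) can be inserted into the average of (5) over $\pm q$. We then use

$$\langle S_B^-S_B^+\rangle=\frac1V\sum_qG(q)\,\Big|\sum_{r\in B}e^{iq\cdot r}\Big|^2 .$$

All terms are non-negative, and by (4) the last factor is $v^2[1-o(1)]$ for $|k|\le R$. Since $L\sqrt T\to\infty$, the sum over these $k$ is a Riemann sum. For any $\delta>0$,

$$\liminf\frac{\langle S_B^-S_B^+\rangle}{2m_0v^2T^{3/2}}\ge\int_{|k|\le R}\frac{d^3k}{(2\pi)^3}\,\frac1{e^{\,b+\delta+k\cdot\rho k/m_0}-1}.$$

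As $\delta\to0$ and $R\to\infty$, the integral increases to $\mathrm{Li}_{3/2}(e^{-b})/[4\pi D(\omega,\mathbf u)]^{3/2}$, which is infinite if $\det\rho=0$. Hence, for small $T$,

$$\langle S_B^-S_B^+\rangle\ge2m_0v^2\alpha'T^{3/2}. \tag{7}$$

We next bound the length $j_B$ of the block spin, defined by $\mathbf S_B^2=j_B(j_B+1)$. This is needed to convert (7) into a moment, and it is the step that allows a deficit. We claim that for each fixed $m_1>m_0$ and small $T$,

$$\mathrm{Prob}(j_B>m_1v)\le2e^{-cv}. \tag{8}$$

The argument adapts the imaginary-time method of Ref. [10] to a Gibbs state. Fix the labels and write $K=\mathcal H_B+K_c+W$. Here $\mathcal H_B$ contains the $\mathcal H_r$ lying inside $B$, $K_c$ contains the terms of $K$ lying outside $B$, and $W$ is a surface term. The $n$-fold commutator of $K$ with $W$ has norm at most $C^{n+1}n!\,\ell^2$. There is thus a fixed $s>0$ such that $\|e^{-tK}We^{tK}\|\le C\ell^2$ for $0\le t\le s$. The operator $\Gamma(t)=e^{-tK}e^{t(K-W)}$ obeys $\Gamma'=-(e^{-tK}We^{tK})\Gamma$, so $\Gamma=\Gamma(s/2)$ has norm at most $e^{Cs\ell^2}$.

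Since $\mathcal H_B$ and $K_c$ commute,

$$e^{s\mathcal H_B}=e^{sK/2}\,\Gamma e^{-sK_c}\Gamma^\dagger\,e^{sK/2}.$$

With $Z=\mathrm{Tr}\,e^{-K/T}$ and $sT<1$, Hölder's inequality gives

$$\mathrm{Tr}\big(e^{-K/T}e^{s\mathcal H_B}\big)\le\|\Gamma\|^2Z^{1-sT}\big(\mathrm{Tr}\,e^{-K_c/T}\big)^{sT}.$$

Let $E_B(\eta)$ be the lowest eigenvalue of $\mathcal H_B-\eta S_B^z$. The block has at most $e^{Cv}$ states, so

$$Z\ge e^{-Cv}\,e^{-[\|W\|+E_B(0)]/T}\,\mathrm{Tr}\,e^{-K_c/T}.$$

It follows that the thermal average of $e^{s\mathcal H_B}$ is at most $\exp\{s[E_B(0)+C\ell^2+CTv]\}$.

The operators $\mathcal H_B$ and $j_B$ commute, and each multiplet has a member with $S_B^z=j_B$. Thus $\eta j_B\le\mathcal H_B-E_B(\eta)$ for $\eta>0$. By Markov's inequality, the probability in (8) at fixed labels is at most

$$\exp\{s[E_B(0)-E_B(\eta)-\eta m_1v+o(v)]\}. \tag{9}$$

Because $m_1>m_0$, we can choose $\eta>0$ such that $f(0,0)-f(0,\eta)=\eta m_1-3\gamma$ with $\gamma>0$. The quantity $E_B(0)-E_B(\eta)$ then has disorder average $(\eta m_1-3\gamma)v+o(v)$, and it changes by at most $C$ when one of the $v$ labels is changed. By the bounded-differences inequality [11], it exceeds its average by $\gamma v$ with probability at most $e^{-2\gamma^2v/C^2}$. For all other labels, (9) is at most $e^{-s\gamma v}$. This proves (8).

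We now remove the magnons. Put $A_B=v^{-1/2}S_B^+$, and for each set of labels evolve the Gibbs state for a fixed time $\tau$ according to

$$\dot\varrho=\sum_B\Big(A_B\varrho A_B^\dagger-\tfrac12\{A_B^\dagger A_B,\varrho\}\Big). \tag{10}$$

Infinitesimal evolutions of this type are a known way of deriving correlation inequalities from thermodynamic stability [12]. Here $\tau$ must be large enough for the cooling to be nearly complete. The evolution conserves the fermion number, and a Hermitian observable obeys

$$\frac{d}{dt}\langle O\rangle_t=\sum_B\mathrm{Re}\,\langle A_B^\dagger[O,A_B]\rangle_t . \tag{11}$$

All blocks are equivalent after the disorder average. Let $a(t)=\langle A_B^\dagger A_B\rangle_t$. Taking $O=S_B^z$ shows that each block gains a moment $g=\int_0^\tau a\,dt$, so that $\Delta=g/v$.

To bound $g$ from below, let $P$ project onto $j_B\le m_1v$, and set $a_P=\langle PA_B^\dagger A_B\rangle_t\le a$. The projector commutes with all the operators $A_{B'}$, and $PS_B^z\le m_1vP$. Equation (11) gives

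$$\dot a_P=-\frac2v\langle A_B^\dagger PS_B^zA_B\rangle_t\ge-2m_1a_P .$$

By (8), $a_P(0)\ge a(0)-Cve^{-cv}$. Integrating and using (7), we obtain

$$\Delta\ge\frac{m_0}{m_1}\big(1-e^{-2m_1\tau}\big)\,\alpha'T^{3/2}-Ce^{-cv}. \tag{12}$$

With $m_1$ fixed close to $m_0$ and $\tau$ fixed and large, this is at least $\alpha T^{3/2}$ for small $T$.

The energy cost is governed by $Y=[K,A_B]$, which is $v^{-1/2}$ times a surface term. Hence $\|Y\|\le C\ell^{1/2}$. The commutators $[Y,A_{B'}]$, $[Y^\dagger,A_{B'}]$ and $[Y^\dagger,[K,Y]]$ all have norm at most $C/\ell$, and the first two vanish unless $B'$ equals or adjoins $B$.

Let $y(t)=\langle Y^\dagger Y+YY^\dagger\rangle_t$. In the Gibbs state, with $E=E_j-E_i$,

$$y(0)=\sum_{ij}(p_i+p_j)E^2|(A_B)_{ji}|^2 .$$

Since $E\coth(E/2T)\le2T+|E|\le2T+1+E^2$, we have $(p_i+p_j)E^2\le(2T+1+E^2)(p_i-p_j)E$. Therefore

$$y(0)\le(2T+1)\langle[A_B^\dagger,Y]\rangle+\langle[Y^\dagger,[K,Y]]\rangle\le C/\ell .$$

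At later times, (11) and the inequality $|\langle A_{B'}^\dagger O\rangle_t|\le a^{1/2}\|O\|$ give $\dot y\le C(a/\ell)^{1/2}$. Thus $y(t)\le C/\ell+C(\tau g/\ell)^{1/2}$ for $t\le\tau$. Finally we apply (11) to $K$ itself. By the Schwarz and Young inequalities, the energy added per block is at most

$$\int_0^\tau(ay)^{1/2}dt\le C_\tau\big(g^{1/2}\ell^{-1/2}+g^{3/4}\ell^{-1/4}\big)\le\epsilon g+C_{\tau,\epsilon}/\ell \tag{13}$$

for every $\epsilon>0$. Per cell this is $\epsilon\Delta+C_{\tau,\epsilon}\ell^{-4}$. Since $\epsilon$ is arbitrary, (4) and (12) show that the energy cost is at most $o(\Delta)$.

For the entropy $\mathcal S$, we use the eigenbasis of $\varrho(t)$, whose eigenvalues $\lambda_i$ remain positive. From $\lambda_i\ln(\lambda_i/\lambda_j)\ge\lambda_i-\lambda_j$,

$$\dot{\mathcal S}=\sum_B\sum_{ij}|(A_B)_{ji}|^2\lambda_i\ln\frac{\lambda_i}{\lambda_j}\ \ge\ \sum_B\langle[A_B^\dagger,A_B]\rangle_t\ \ge\ -C\,\frac Vv . \tag{14}$$

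The loss of entropy thus adds at most $C\tau T\ell^{-3}=o(T^{3/2})$ to the free energy per cell. This completes the proof of the cooling property.

To deduce (3), choose temperatures $T\to0$ along which the ratio in (3) tends to its lower limit, which we may assume finite. Concavity and the convergence $f(T,h)\to f(0,h)$ give

$$\liminf m(T,h_1)\ge m_0\ge\limsup m(T,bT).$$

The difference of the two magnetizations tends to zero, so $m(T,bT)\to m_0$.

For each $T$, choose $h\in(bT,bT+T^2)$ at which $f$ is differentiable and $m(T,h)-m(T,bT)\le T^2$. Then choose a multiple $L\ge1/T$ of $\ell$ so large that the magnetization at $h$, and the free energies at $h$ and $h_1$, are within $T^2$ of their limits. Along a subsequence all local expectations converge, and we have a low-temperature sequence. By (2), any positive $\alpha$ below the right side of (3) is admissible for a suitable $\mathbf u$.

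We use the cooled state as a trial state at the field $h_1$. The Gibbs variational principle gives

$$f(T,h_1)\le f(T,h)-(h_1-h)\,[m(T,bT)+\Delta]+o(\Delta).$$

Concavity gives $f(T,h)-f(T,h_1)\le(h_1-h)\,m(T,h_1)$. Combining the two,

$$m(T,h_1)-m(T,bT)\ge[1-o(1)]\,\Delta\ge[1-o(1)]\,\alpha T^{3/2},$$

which proves (3).

The constant in (3) cannot be increased. Consider a spin-$S$ Heisenberg model on $\mathbb Z^3$ with translation-invariant, non-negative, finite-range couplings that connect the lattice. In its ground state, $X$ creates a single magnon of momentum $q$ whatever the choice of $\mathbf u$, so $D$ is the usual one-magnon stiffness. Reference [8] proves that $S-m(T,0)\sim\zeta(3/2)(T/4\pi D)^{3/2}$ for this model, while $S-m(T,h_1)$ is exponentially small. Thus (3) is an equality at $b=0$. It remains one if we add any proportion of decoupled singlet pairs with a gap above $h_1$, which makes the deficit as large as we please.

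No reverse inequality holds in the same generality. A system of $n$ decoupled copies of this Heisenberg model has the same $D$ and loses $n$ times the moment.

We now turn to the quantity $M_0-M(T)$ fitted in Ref. [2]. Let $m(T)$ and $e(T)$ be the spontaneous magnetization and the energy per cell at fixed mean hole density, with $L\to\infty$ taken before $h\to0^+$. Suppose that the chemical potential tends to $\mu$ and $m(T)\to m_0$ as $T\to0$, and let $e_0$ be the ground-state energy per cell. To exclude other excitations which could raise the moment, we make two assumptions:

(i) The ground state has a magnetization plateau. That is, for some $h_0>0$, every state of this density with magnetization $m'$ has energy per cell at least $e_0+h_0(m'-m_0)$ in the thermodynamic limit.

(ii) The thermal energy $e(T)-e_0$ is $o(T^{3/2})$.

The first idealizes the observation that 7 T does not restore the missing moment [2]. The second holds whenever the specific heat vanishes faster than $T^{1/2}$, and so allows a linear electronic term.

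Approximate these states to within $T^2$ by a low-temperature sequence with $b=0$. The cooled state has the same hole density, and by (ii) its zero-field energy per cell is at most $e_0+o(\Delta)$. Then (i) gives $h_0[m(T)+\Delta-m_0]\le o(\Delta)$. Restoring $k_B$, we conclude that for $D>0$

$$m_0-m(T)\ \ge\ [1-o(1)]\ \zeta(3/2)\Big(\frac{k_BT}{4\pi D}\Big)^{3/2}. \tag{15}$$

For $D=0$ the loss eventually exceeds every multiple of $T^{3/2}$.

The fitting form of Ref. [2] is (15) taken as an equality, with $D$ replaced by $2SJd^2$, where $d^{-3}$ is the Mn density. Under (i) and (ii), an asymptotic fit of that form therefore obeys $2SJd^2\le D$. It gives a lower bound on the stiffness, however the Mn ions are diluted and however many of them are antiparallel or canted.

The stiffness in turn is limited by the holes. Take a single band $\varepsilon_k$ with contact $p$-$d$ exchange of any strength, random potentials, finite-range density interactions, and arbitrary exchange between Mn ions assigned to the same cell, such as an interstitial and its substitutional partner. Every term except the hopping commutes with every $\mathbf S_r$. For $\mathbf u=0$, (1) then reduces to

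$$F(q)=\frac1V\sum_k\big[(\varepsilon_{k+q}-\varepsilon_k)\langle n_{k\uparrow}\rangle+(\varepsilon_{k-q}-\varepsilon_k)\langle n_{k\downarrow}\rangle\big].$$

Let $\hbar^2/m^*$ be the largest curvature of the band and $p$ the ground-state hole density (the largest one, if it is not unique). Expanding to second order gives $m_0D\le\hbar^2p/4m^*$. This kinetic limit on the stiffness is known [9,13]. Equations (3) and (15) turn it into a statement about the measured magnetization without invoking spin-wave theory. Writing $m_0=\phi S/d^3$, so that $\phi$ is the moment per Mn ion as a fraction of its full value, we obtain under (i) and (ii)

$$\phi\,J\ \le\ \frac{\hbar^2p\,d}{8S^2m^*}. \tag{16}$$

Once the hole density stops growing, the ceiling on the product of exchange energy and moment per ion falls as $x^{-1/3}$, regardless of the $p$-$d$ coupling.

These conclusions have definite limits. For the illustrative values $p=0.5\ \mathrm{nm}^{-3}$, $m^*=0.5\,m_e$, $d=0.91$ nm and $S=5/2$, the right side of (16) is 1.4 meV, well above the fitted values of a few tenths of a meV [2,5]. The inequality therefore does not by itself explain why the samples of Ref. [2] level off near $x=0.05$. Our results are asymptotic in $T$ and do not determine $T_c$. Like the model used for the fits, they omit spin-orbit coupling, magnetic anisotropy and dipolar forces.

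In summary, we have proved that Bloch's $T^{3/2}$ term, evaluated with the variational stiffness of the exact ground state, is the least field-recoverable thermal loss of moment in any isotropic ferromagnet of the broad class defined above. The bound is sharp and requires neither saturation, periodicity, localized moments nor purely ferromagnetic couplings. With a magnetization plateau and a thermal energy small compared with $T^{3/2}$, it applies directly to $M_0-M(T)$ and gives a rigorous meaning to exchange energies fitted in the presence of a magnetization deficit.

**References**

[1] T. Dietl and H. Ohno, Rev. Mod. Phys. **86**, 187 (2014).

[2] S. J. Potashnik, K. C. Ku, R. Mahendiran, S. H. Chun, R. F. Wang, N. Samarth, and P. Schiffer, Phys. Rev. B **66**, 012408 (2002).

[3] K. M. Yu *et al.*, Phys. Rev. B **65**, 201303(R) (2002); J. Blinowski and P. Kacman, Phys. Rev. B **67**, 121204(R) (2003).

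[4] P. Němec *et al.*, Nat. Commun. **4**, 1422 (2013); arXiv:1207.0310.

[5] J. König, T. Jungwirth, and A. H. MacDonald, Phys. Rev. B **64**, 184423 (2001); G. Bouzerar, arXiv:cond-mat/0610465; A. Werpachowska and T. Dietl, Phys. Rev. B **82**, 085204 (2010).

[6] G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); **53**, 143 (1977).

[7] M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

[8] OpenAI, *Bloch's Law for Finite-Range Heisenberg Ferromagnets in Three Dimensions*, preprint (October 2026), github.com/openai/math. It is used here only in the discussion of sharpness.

[9] D. M. Edwards and B. Fisher, J. Phys. (Paris) Colloq. **32**, C1-697 (1971); S. Kirkpatrick, Rev. Mod. Phys. **45**, 574 (1973).

[10] I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301; arXiv:1406.3898.

[11] C. McDiarmid, in *Surveys in Combinatorics 1989* (Cambridge University Press, 1989), p. 148.

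[12] M. Fannes and A. Verbeure, J. Math. Phys. **19**, 558 (1978).

[13] J. Schliemann, J. König, H.-H. Lin, and A. H. MacDonald, Appl. Phys. Lett. **78**, 1550 (2001).
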